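\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremnn}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\wcom}{\widehat{\mathbb{C}}}
\newcommand{\dis}{\mathbb{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

\title[Julia sets and Herman rings in root-finding algorithms]{Hyperbolic Julia sets and Herman rings in higher-order root-finding algorithms}
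\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider any Chebyshev-Halley method, or any K\"onig or Schr\"oder method of order at least three. We prove that the Julia set of every hyperbolic rational map has a quasiconformal copy inside the Julia set of this method applied to a suitable polynomial, and that iterates of the two maps are conjugate near the copy. We also prove that each of these methods has cycles of Herman rings for some polynomials, which answers an open question. The proofs combine quasiconformal surgery with Runge approximation.
\end{abstract}

\maketitle

\section*{Introduction}

A root-finding algorithm turns a polynomial $p$ into a rational map $T_p$, for which the simple roots of $p$ are attracting fixed points. The algorithm fails on the Julia set $\J(T_p)$ and on the Fatou components that are not attracted to a root. The question behind this paper is which dynamical systems can be found there.

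For Newton's method the answer is restrictive. Copies of polynomial Julia sets do occur, as Douady and Hubbard explained \cite{DH}, and by the universality of the Mandelbrot set \cite{McU} this happens in any family that bifurcates. But Shishikura \cite{Sh} proved that the Julia set of a Newton map is always connected, so that there are no Herman rings. Drach and Schleicher \cite{DS} showed moreover that a point outside the basins of the roots is either determined by its combinatorics or eventually mapped into a copy of a polynomial filled Julia set.

Much less is known about the classical algorithms of higher order. These are the methods of K\"onig and Schr\"oder, recalled in \S\ref{sec:families}, and the \emph{Chebyshev-Halley family}
\[
CH^f_\alpha(z)=z-\left(1+\frac12\,\frac{L_f(z)}{1-\alpha L_f(z)}\right)\frac{f(z)}{f'(z)},\qquad L_f=\frac{ff''}{(f')^2},\quad \alpha\in\C,
\]
which contains Chebyshev's method ($\alpha=0$) and Halley's method ($\alpha=1/2$). Disconnected Julia sets were found by Honorato \cite{Ho} for K\"onig's methods, and by Campos, Canela and Vindel \cite{CCV} for some values of $\alpha$. For Chebyshev's method, connectivity has been proved for several classes of polynomials \cite{NP,NPh}. Canela, Garijo and Roesch \cite{CGR} discovered that non-polynomial dynamics can be embedded in an algorithm: for $f(z)=z^3-1$ and $\alpha\ne5/4$ close to $5/4$, the second iterate of $CH_\alpha^f$ is conjugate on an annulus to a McMullen map $z^4+\lambda/z^2$.

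We show that, once the polynomial is allowed to vary, this happens for every value of $\alpha$ and for every hyperbolic rational map.

\begin{theoremnn}
Let $T$ be a Chebyshev-Halley method, or a K\"onig or Schr\"oder method of order at least $3$. For every hyperbolic rational map $g$ there is a polynomial $p$ with simple roots such that $\J(T_p)$ contains a quasiconformal copy of $\J(g)$. Near this copy, an iterate of $T_p$ is conjugate to an iterate of $g$.
\end{theoremnn}

Thus Halley's method alone contains the three types of escaping Julia sets \cite{DLU} of all the McMullen families, and every other hyperbolic Sierpi\'nski carpet or Cantor set of circles.

Our second result concerns the Fatou set. The survey \cite[\S4.3]{CGN} lists the existence of Herman rings as open for K\"onig's and Chebyshev's methods, and records that no root-finding method was known to have one.

\begin{theoremnn}
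For each method $T$ as above there is a polynomial $p$ with simple roots such that $T_p$ has a cycle of Herman rings. The period can be any $N\geq4$ and the rotation number can be any Brjuno number.
\end{theoremnn}

In particular Shishikura's theorem fails for every one of these methods. For Chebyshev's method we know of no earlier polynomial with a disconnected Julia set. Detailed statements are given in \S\ref{sec:main} as Theorems A, B and C. Our polynomials have large degree and our models $g$ are hyperbolic, so these results do not contain the theorem of \cite{CGR} on $z^3-1$.

The construction prescribes $p'/p$ on a cycle of disjoint disks and then applies Runge's theorem. Such a use of approximation goes back to Eremenko and Lyubich \cite{EL}, and attracting cycles of root-finding algorithms have been prescribed by interpolation in \cite{CC,Co}. This much can be done for Newton's method as well. To go beyond polynomial dynamics one has to control $T_p$ around its poles, and this is the purpose of the \emph{blocks} introduced below.

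\vskip 1em
In \S\ref{sec:families} we put the three families in a common form. In \S\ref{sec:blocks} we define blocks, state the main results, and collect some facts on branched coverings. Blocks are constructed in \S\ref{sec:existence}. In \S\ref{sec:chains} we describe maps that can be approximated by iterates of $T_p$. The surgery that brings a hyperbolic map into this class is carried out in \S\ref{sec:surgery}, and Herman rings are obtained in \S\ref{sec:herman}. Some complements are given in \S\ref{sec:further}.

\section{Chebyshev-Halley, K\"onig and Schr\"oder families}\label{sec:families}

For an integer $\sigma\geq2$, the methods of K\"onig and Schr\"oder of order $\sigma$ are (see \cite{BH,PPH})
\[
KO^f_\sigma(z)=z+(\sigma-1)\frac{(1/f)^{(\sigma-2)}}{(1/f)^{(\sigma-1)}},
\qquad
SC^f_\sigma(z)=\sum_{j=0}^{\sigma-1}\frac{(-f)^j}{j!}\left(\frac1{f'}\frac{d}{dz}\right)^jz .
\]
Both are Newton's method for $\sigma=2$. For $\sigma=3$ we have $KO_3=CH_{1/2}$ and $SC_3=CH_0$.

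All these maps depend only on $v=f'/f$. Since $L_f=1+v'/v^2$, we have for $\alpha\neq0$
\begin{equation}\label{eq:CH}
CH^f_\alpha(z)=z-\frac{2\alpha-1}{2\alpha v}+\frac{v}{2\alpha\left(\alpha v'+(\alpha-1)v^2\right)} .
\end{equation}
For Schr\"oder's method,
\begin{equation}\label{eq:SC}
SC^f_\sigma=\sum_{j=0}^{\sigma-1}\frac{(-1)^j}{j!}\,a_j,\qquad a_0=z,\quad a_{j+1}=\frac{a_j'}{v}-j\,a_j .
\end{equation}
For K\"onig's method, note that $f\cdot(1/f)^{(j)}$ is a polynomial in $v$ and its derivatives. So the three families, as well as Newton's method, fit the next definition.

\begin{definition}\label{def:method}
A \emph{method} $T$ is given by a non-zero rational function $\Phi(y_0,\dots,y_m)$ such that
\begin{equation}\label{eq:homog}
\Phi(ay_0,a^2y_1,\dots,a^{m+1}y_m)=a^{-1}\,\Phi(y_0,\dots,y_m)\qquad\text{for all }a\in\C^* .
\end{equation}
We write $T[v](z)=z+\Phi\big(v(z),\dots,v^{(m)}(z)\big)$ and $T_f=T[f'/f]$. A point $z$ is \emph{regular} for $v$ if $v$ is holomorphic at $z$ and $\Phi$ is holomorphic at $(v(z),\dots,v^{(m)}(z))$.
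\end{definition}

Translating $v$ conjugates $T[v]$ by the same translation. If $v_n\to v$ uniformly near a compact set of regular points for $v$, then these points are regular for $v_n$ when $n$ is large, and $T[v_n]\to T[v]$ uniformly near them.

Throughout the paper, a \emph{closed disk} is a closed Jordan domain with smooth boundary, and diffeomorphisms preserve orientation. The bounded and unbounded complementary components of a Jordan curve $\gamma\subset\C$ are $\Int(\gamma)$ and $\Ext(\gamma)\ni\infty$. The Beltrami coefficient of a quasiconformal map $\phi$ is $\mu_\phi$. We use the Measurable Riemann Mapping Theorem together with its continuity: if $\|\mu_n\|_\infty\le c<1$ and $\mu_n\to\mu$ almost everywhere, then the normalized integrating maps converge uniformly (see \cite{Ah,BF}). The following interpolation is also used several times.

\begin{remark}\label{rem:cutoff}
Fix a bounded open set $O\subset\C$ and a smooth function $\omega:\C\to[0,1]$ with compact support in $O$. Let $\kappa:O\to\C$ be quasiconformal, and holomorphic on a fixed neighbourhood of the closure of $\{0<\omega<1\}$. If $\kappa$ is uniformly close to the identity, then $z+\omega(z)(\kappa(z)-z)$ is a quasiconformal homeomorphism of $\wcom$. Indeed, it is a local homeomorphism by the Cauchy estimates. We say that it is obtained by \emph{cutting off} $\kappa$.
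\end{remark}

\section{Blocks and main results}\label{sec:blocks}

\subsection{The main results}\label{sec:main}

A rational map of degree $d\geq2$ is \emph{generic} if it has $2d-2$ distinct critical values. We need the corresponding notion over a disk.

\begin{definition}
A \emph{generic covering of degree $d$} is a proper holomorphic map $B:W\to V$ of degree $d$ with $2d-2$ distinct critical values, where $W\subset\wcom$ is a domain, $V$ is the interior of a closed disk in $\C$, and $B$ extends holomorphically to a neighbourhood of $\overline W$ without critical points on $\partial W$.
\end{definition}

By the Riemann-Hurwitz formula $W$ has at least $d$ boundary curves. Hence it has exactly $d$, and each is mapped homeomorphically onto $\partial V$. A holomorphic map that is close to $B$ on a neighbourhood of $\overline W$ restricts to a generic covering of degree $d$ over the same $V$.

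\begin{definition}\label{def:block}
A \emph{block} of a method $T$ consists of two \emph{disjoint} closed disks $D,D'\subset\C$, called the source and the target, and a function $v$ holomorphic near $D$. We identify it with the map $B=T[v]$, restricted to the open set of regular points in the interior of $D$ whose image lies in the interior of $D'$. We say that it is a \emph{block of degree $d$} if $B$ restricts to a generic covering $W\to V$ of degree $d$, with $\overline W$ contained in that open set.
\end{definition}

The function $v$ has to be holomorphic in the holes of $W$, where $T[v]$ necessarily has poles. The two theorems of the Introduction follow from the next three statements.

\begin{theoremA}
Let $T$ be a method with blocks of every degree $d\geq2$, and let $g$ be a hyperbolic rational map of degree at least $2$. There are $k,N\geq1$ with the following property. In every sufficiently large degree there is a non-empty open set of polynomials $p$ with simple roots, for each of which some quasiconformal map $\varphi:\wcom\to\wcom$ satisfies
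\[
T_p^N\circ\varphi=\varphi\circ g^k\quad\text{on a neighbourhood of }\J(g).
\]
Moreover, $\varphi(\J(g))\subset\J(T_p)$.
\end{theoremA}

\begin{theoremB}
Let $T$ be a method with a block of degree $2$, let $\theta$ be a Brjuno number and let $N\geq4$. In every sufficiently large degree there is a polynomial $p$ with simple roots such that $T_p$ has a cycle of Herman rings of period $N$ and rotation number $\theta$.
\end{theoremB}

\begin{theoremC}
The methods $CH_\alpha$ with $\alpha\in\C$, and the methods $KO_\sigma$ and $SC_\sigma$ with $\sigma\geq3$, have blocks of every degree $d\geq2$.
\end{theoremC}

By Theorem B and \cite{Sh}, Newton's method has no block of degree $2$.

\subsection{Topology of generic coverings}

We use a classical argument of L\"uroth, Clebsch and Hurwitz (see \cite{Hu}). The generic rational maps of degree $d$ form the complement of a proper analytic subset in a connected manifold, so they form an open, dense and connected set. Along a smooth path in this set the critical values move without collisions. This motion extends to a smooth isotopy of the sphere, and the isotopy lifts. Hence any two generic maps $R_0,R_1$ of the same degree are \emph{equivalent}: we have $R_1\circ\psi=\phi\circ R_0$, where $\phi$ is a diffeomorphism and $\psi$ is a homeomorphism, necessarily quasiconformal.

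Our first lemma says that one generic covering serves as a model for all rational maps of its degree, away from their critical values.

\begin{lemma}\label{lem:model}
Let $B:W\to V$ be a generic covering of degree $d$, let $G$ be a rational map of degree $d$, and let $X\subset\wcom$ be a compact set without critical values of $G$. There are quasiconformal homeomorphisms $\phi,\psi$ of $\wcom$ such that $\phi(X)\subset V$, $\psi(G^{-1}(X))\subset W$ and $B\circ\psi=\phi\circ G$ on $G^{-1}(X)$.
\end{lemma}

\begin{proof}
Let $G_1$ be a generic map close to $G$. On a fixed neighbourhood of $G^{-1}(X)$, the equation $G_1\circ\kappa=G$ has a univalent solution $\kappa$ close to the identity. Cutting off $\kappa$ in a suitable coordinate, we see that it is enough to treat $G_1$. So assume that $G$ is generic.

Extend $B|_W$ to a quasiregular map $\widetilde B$ of $\wcom$ that sends each of the $d$ components of $\wcom\setminus W$ homeomorphically onto $\wcom\setminus V$. Then $\widetilde B$ is a quasiconformal homeomorphism followed by a generic rational map. Hence $\widetilde B\circ\psi=\phi\circ G$ for some quasiconformal $\phi$ and $\psi$. Take a small closed disk disjoint from $\phi(X)$ and from the critical values of $\widetilde B$. A smooth isotopy that fixes these critical values carries it onto $\wcom\setminus V$. After composing $\phi$ with this isotopy and $\psi$ with its lift, we have $\phi(X)\subset V$. Then $\psi(G^{-1}(X))\subset\widetilde B^{-1}(V)=W$.
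\end{proof}

The second lemma finds generic coverings inside a given rational map.

\begin{lemma}\label{lem:hurwitz}
Let $S$ be a rational map whose zeros and poles in $\wcom$ are $q$ distinct points, with orders $m_1,\dots,m_q$ (negative at the poles). Assume that
\begin{enumerate}[a)]
\item $S$ has $q-2$ distinct critical values in $\C^*$;
\item the indices can be split into non-empty sets $I_1,\dots,I_d$, where $d\geq2$, with $\sum_{i\in I_j}m_i=0$ for every $j$.
\end{enumerate}
Then $S$ restricts to a generic covering $W\to V$ of degree $d$ with $\overline V\subset\C^*$.
\end{lemma}

\begin{proof}
After precomposition with a M\"obius map, $S$ belongs to the connected family $\mathcal R$ of maps $c\prod_i(z-z_i)^{m_i}$, with $c\neq0$ and distinct $z_i\in\C$. Each map in $\mathcal R$ has $q-2$ critical points other than the $z_i$, counted with multiplicity. So the maps satisfying a) form the complement of a proper analytic subset of $\mathcal R$. By the argument above, any two of them are equivalent, with $\phi$ fixing $0$ and $\infty$. The conclusion of the lemma is preserved by such equivalences and is an open condition. It is therefore enough to find one map of $\mathcal R$ that satisfies the conclusion.

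Take a generic rational map of degree $d$, normalized as $h(z)=\sum_{j=1}^d r_j/(z-b_j)$ with distinct $b_j$. Its critical values are finite, so it is a generic covering over a large round disk $V_0$. Every $I_j$ has at least two elements, so we can choose distinct numbers $c_i$, $i\in I_j$, with $\sum_{i\in I_j}m_ic_i=-r_j$. For small $\eps\neq0$,
\[
\prod_{j=1}^d\prod_{i\in I_j}(z-b_j-\eps c_i)^{m_i}
=\prod_{j=1}^d\prod_{i\in I_j}\Big(1-\frac{\eps c_i}{z-b_j}\Big)^{m_i}
=1+\eps h(z)+O(\eps^2),
\]
uniformly on compact subsets of $\wcom\setminus\{b_1,\dots,b_d\}$. This map belongs to $\mathcal R$ and restricts to a generic covering of degree $d$ over $1+\eps V_0$.
\end{proof}

\section{Blocks of the three families}\label{sec:existence}

This section proves Theorem C. K\"onig's methods can be handled explicitly, by placing $d-1$ copies of a quadratic map along a line.

\begin{lemma}\label{lem:konig}
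For $\sigma\geq3$, the method $KO_\sigma$ has blocks of every degree $d\geq2$.
\end{lemma}

\begin{proof}
Put $a=i\sqrt{\sigma-1}$. For large $R>0$ define
\[
q(z)=e^{-az}\prod_{j=1}^{d-1}\Big(z-jR+\frac1a\Big)
\]
and
\[
B(z)=z+(\sigma-1)\frac{q(z)}{q'(z)}=z+\frac{a^2}{a-\sum_{j}(z-jR+1/a)^{-1}} .
\]
The map $B$ is rational of degree $d$. If only the $j$-th term of the sum is kept, the right-hand side equals $z+a+1/(z-jR)$. So, as $R\to\infty$, the map $B$ has critical values $jR+a\pm2+o(1)$ for $1\le j\le d-1$. These are $2d-2$ distinct points, hence all the critical values. Choose a closed disk $\overline V$ in the strip $\{|\im z-|a||<1/10\}$ that contains them in its interior $V$. Then $W=B^{-1}(V)$ is connected and bounded, and $B:W\to V$ is a generic covering of degree $d$.

Suppose that $\im z\geq6/5$, and let $jR$ be the nearest of the points $R,\dots,(d-1)R$. The other terms of the sum are $O(1/R)$, so $B(z)=z+a+1/(z-jR)+O(1/R)$ uniformly in $z$. For large $R$ this gives
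\[
\im B(z)\geq\frac65+|a|-\frac56-O(1/R)>|a|+\frac1{10}.
\]
Therefore $\overline W$ lies in the interior of a closed disk $D\subset\{\im z<6/5\}$. Let $D'$ be a closed disk in the strip that contains $\overline V$ in its interior. Since $|a|\geq\sqrt2$, the disks $D$ and $D'$ are disjoint.

Let $Y$ be an entire function with $Y^{(\sigma-2)}=q$. As $\sigma\geq3$, we may add a constant to $Y$ so that it has no zero in $D$. Then $f=1/Y$ satisfies $KO^f_\sigma=B$, and $v=f'/f$ is holomorphic near $D$. The zeros of $q$ are simple, so $q'$ vanishes only at poles of $B$. Hence the points of $\overline W$ are regular.
\end{proof}

For the other methods we use limits in which $v$ tends to $0$. Given a polynomial $P$ of degree at least $2$, define a rational map $S$, functions $v_\eps$ and affine maps $\Lambda_\eps$ as follows.
\begin{itemize}
\item If $T=CH_\alpha$ with $\alpha\notin\{0,1/2\}$, let
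\[
S=P+\frac1{P'},\qquad v_\eps=\alpha(2\alpha-1)\eps^2(1+\eps P),\qquad \Lambda_\eps(w)=2\alpha^2\eps w+\frac1\eps .
\]
\item If $T=SC_\sigma$ with $s=\sigma-1\geq2$, let
\[
S=\Big(\frac1P\frac d{dz}\Big)^sz,\qquad v_\eps=\eps P,\qquad\Lambda_\eps(w)=(-\eps)^s\,s!\,w .
\]
\end{itemize}
Let $Z$ be the set of zeros of $P'$ in the first case and of $P$ in the second.

\begin{lemma}\label{lem:limit}
A compact subset of $\C\setminus Z$ consists of regular points for $v_\eps$ when $\eps\ne0$ is small, and $\Lambda_\eps\circ T[v_\eps]\to S$ uniformly on it as $\eps\to0$.
\end{lemma}

\begin{proof}
In the first case, \eqref{eq:CH} gives
\[
\Lambda_\eps\circ T[v_\eps]=2\alpha^2\eps z+\frac{P}{1+\eps P}+\frac{1+\eps P}{P'+(\alpha-1)(2\alpha-1)\eps(1+\eps P)^2}.
\]
In the second case, \eqref{eq:SC} gives $\eps^ja_j\to(\frac1P\frac d{dz})^jz$ by induction on $j$, so only the last term of the sum contributes to the limit. In both cases the denominators do not vanish on the compact set.
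\end{proof}

Next we check that these limits satisfy the hypotheses of Lemma~\ref{lem:hurwitz}.

\begin{lemma}\label{lem:generic}
In both cases, for every $d\geq2$ one can choose $P$ so that $S$ restricts to a generic covering $W\to V$ of degree $d$, with $\overline V\subset\C^*$ and $\overline W\subset\C\setminus Z$.
\end{lemma}

\begin{proof}
Let $P$ vary among the polynomials of a large degree $n$. For $z\notin Z$, the value $S(z)$ is a function of $P(z),\dots,P^{(r)}(z)$, with $r=1$ in the first case and $r=s-1$ in the second. Its partial derivative with respect to $P^{(r)}(z)$ is $-P'(z)^{-2}$, respectively $-P(z)^{-s-1}$, which is not zero. The partial derivative of $S^{(i)}(z)$ with respect to $P^{(r+i)}(z)$ is the same. If $n\geq2r+5$, the derivatives of $P$ up to order $r+2$ can be prescribed at two points. Thus, for distinct points $z$ and $w$, the map
\[
P\longmapsto\big(S(z),S'(z),S''(z),S(w),S'(w)\big)
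\]
is a submersion wherever $z,w\notin Z$. It follows that each of the systems
\[
S'(z)=S''(z)=0,\qquad S(z)=S'(z)=0,\qquad S'(z)=S'(w)=S(z)-S(w)=0
\]
defines a manifold of dimension $n$ in the space of such pairs $(P,z)$ or triples $(P,z,w)$. The projections of these manifolds to the $(n+1)$-dimensional space of polynomials have measure zero. Choose $P$ outside them, and such that $P$ and $P'$ have simple zeros.

We now count zeros and poles. In the first case, $S$ has a simple pole at each of the $n-1$ points of $Z$, a pole of order $n$ at $\infty$, and $2n-1$ finite zeros. In the second case, induction on $s$ shows that $S$ has a pole of order $2s-1$ at each of the $n$ points of $Z$ and a zero of order $s(n+1)-1$ at $\infty$. This leaves $(s-1)(n-1)$ finite zeros.

By the choice of $P$ the finite zeros are simple, and the critical points in $\C\setminus Z$ are simple and have distinct non-zero images. This is condition a) of Lemma~\ref{lem:hurwitz}. For b), form $d-1$ sets, each consisting of one finite pole and as many simple zeros as its order. This is possible for large $n$. The remaining points form the last set. Finally, $\overline W$ avoids $Z\cup\{\infty\}$ because $S$ maps this set into $\{0,\infty\}$.
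\end{proof}

\begin{proof}[Proof of Theorem C]
Lemma~\ref{lem:konig} covers $KO_\sigma$, and hence $CH_{1/2}$. The two cases above cover the rest, since $CH_0=SC_3$. Take $P$, $W$ and $V$ from Lemma~\ref{lem:generic}. Choose closed disks $D\subset\C$ and $D^*\subset\C^*$ whose interiors contain $\overline W$ and $\overline V$. By Lemma~\ref{lem:limit}, for small $\eps$ the map $T[v_\eps]$ restricts to a generic covering of degree $d$ from a domain close to $W$ onto $\Lambda_\eps^{-1}(V)$. The disk $D'=\Lambda_\eps^{-1}(D^*)$ tends to $\infty$ as $\eps\to0$, so it is eventually disjoint from $D$.
\end{proof}

\section{Dynamics of chains}\label{sec:chains}

From now on $T$ is an arbitrary method. In this section we describe a class of maps that are approximated by iterates of $T_p$.

\subsection{Approximation of chains}

The first lemma says that one step of $T$ can perform any polynomial map, provided that the image is placed far away.

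\begin{lemma}\label{lem:transport}
Let $h$ be a polynomial and let $R>0$. If $|b|$ is large enough, there is a holomorphic function $v$ on $\{|z|<R\}$ for which all points are regular and $T[v]=h+b$.
\end{lemma}

\begin{proof}
We may assume that $\Phi$ depends on $y_m$. Choose a point $y^*$ at which $\Phi$ is holomorphic, $\Phi\ne0$ and $\partial\Phi/\partial y_m\neq0$. By \eqref{eq:homog} we can arrange that $\Phi(y^*)=1$. Near $y^*$, the equation $\Phi(y)=w$ is solved by $y_m=\Psi(y_0,\dots,y_{m-1},w)$, where $\Psi$ is holomorphic and bounded on a polydisk centred at $(y^*_0,\dots,y^*_{m-1},1)$. On the disk $|\zeta|<R/|b|$, consider the differential equation
\[
u^{(m)}(\zeta)=\Psi\Big(u(\zeta),\dots,u^{(m-1)}(\zeta),\,1+\frac{h(b\zeta)-b\zeta}{b}\Big),
\]
with $u^{(j)}(0)=y_j^*$ for $j<m$. As $b\to\infty$, the last argument tends to $1$ uniformly on this disk, and the radius of the disk tends to $0$. By Cauchy's existence theorem, the solution exists on the whole disk when $|b|$ is large. Put $v(z)=b^{-1}u(z/b)$. By \eqref{eq:homog}, $\Phi(v(z),\dots,v^{(m)}(z))=b+h(z)-z$.
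\end{proof}

\begin{definition}
A \emph{chain of length $N$} is a composition $F=F_N\circ\dots\circ F_1$ in which each $F_j$ is a polynomial or a block, each block is followed by a polynomial, and at least two factors are polynomials.
\end{definition}

Any composition of blocks and polynomials becomes a chain when copies of the identity are inserted.

\begin{proposition}\label{prop:runge}
Let $F$ be a chain of length $N$ defined on a compact set $K\subset\C$. There are numbers $b_1,\dots,b_{N+1}$, with $b_1=b_{N+1}=0$, and pairwise disjoint closed disks $\Delta_1,\dots,\Delta_N\subset\C$ with the following property. Given $\eps>0$, in every sufficiently large degree there is a polynomial $p$ with simple roots such that, for $1\le j\le N$,
\begin{enumerate}[i)]
\item $T_p^{j-1}(K)$ lies in the interior of $\Delta_j$ and consists of regular points for $p'/p$;
\item $|T_p^j-b_{j+1}-F_j\circ\dots\circ F_1|<\eps$ on $K$.
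\end{enumerate}
In particular $|T_p^N-F|<\eps$ on $K$. If the polynomial $F_N$ has bounded degree and depends continuously on a parameter $t$ in a compact subset of $\C$, then $p$ can be chosen to depend continuously on $t$.
\end{proposition}

\begin{proof}
We attach a closed disk $D_j$ to each factor. If $F_j$ is a block, $D_j$ is its source and $D_{j+1}$ is its target. For the other indices, $D_j$ is a round disk whose interior contains $F_{j-1}\circ\dots\circ F_1(K)$. Group each block with the polynomial that follows it, and let each remaining polynomial form a group by itself. There are at least two groups. Choose $b_1=0,b_2,\dots,b_N$ constant on each group and very far apart for different groups. Since the source and the target of a block are disjoint, the disks $\Delta_j=D_j+b_j$ are pairwise disjoint.

There is a holomorphic function $v$ near $\bigcup_j\Delta_j$ such that
\[
T[v](z+b_j)=F_j(z)+b_{j+1}
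\]
whenever $z\in D_j$ belongs to the domain of $F_j$, and all these points $z+b_j$ are regular. For a block this is the definition, as $b_{j+1}=b_j$. For a polynomial it is Lemma~\ref{lem:transport} with $b=b_{j+1}-b_j$. Thus i) and ii) hold as soon as $p'/p$ is close enough to $v$ on a fixed neighbourhood of $\bigcup_j\Delta_j$.

By Runge's theorem there is a polynomial $Q$, of some degree $e\geq2$, such that $Q'$ is as close as we like to $v$ on such a neighbourhood. Write a large integer $n$ as $le+r$ with $1\le r\le e$, and let
\[
p(z)=\Big(\big(1+Q(z)/l\big)^l-\eta\Big)\big(1-(z/R)^r\big).
\]
Take $l$ large, then $\eta\neq0$ small, then $R$ large. The polynomial $p$ has degree $n$ and is close to $e^Q$ on a large disk, so $p'/p$ is close to $Q'$. The critical values of $(1+Q/l)^l$ are $0$ and numbers close to $e^{Q(c)}$, where $Q'(c)=0$. Hence $\eta$ is not a critical value, and for large $R$ all the roots of $p$ are simple.

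With a parameter, the choice of the $b_j$ is uniform in $t$, and the solution in Lemma~\ref{lem:transport} is continuous in $t$. A partition of unity in $t$ gives a continuous family $Q_t$ of bounded degree. Adding a small monomial of higher degree makes the leading term independent of $t$. The critical values of $Q_t$ are then bounded, so $l$, $\eta$ and $R$ can be chosen independently of $t$.
\end{proof}

\begin{definition}
A holomorphic function defined near a compact set $K\subset\C$ is \emph{realizable on $K$} if it is a uniform limit of chains on some neighbourhood of $K$.
\end{definition}

A block is realizable on every compact subset of its domain. If $h_1$ is realizable on $K$ and $h_2$ is realizable on $h_1(K)$, then $h_2\circ h_1$ is realizable on $K$. Let $\widehat K$ denote the union of $K$ and its bounded complementary components. By Runge's theorem,
\begin{equation}\label{eq:filled}
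\text{every function holomorphic near }\widehat K\text{ is realizable on }K .
\end{equation}

\subsection{Realization of conformal maps}\label{sec:conformal}

Assume now that $T$ has a block $B$ of degree $2$. We use it to exchange a bounded complementary component of $K$ with the unbounded one.

In degree $2$ the domain $W$ is an annulus. Let $A_1$ be a thin annular neighbourhood of its inner boundary curve, bounded by smooth curves and such that $B$ is univalent near $\overline{A_1}$. Put $A_2=B(A_1)$. Since $B(W)=V$, the map $B$ sends the outer boundary of $A_1$ to the inner boundary of $A_2$. Let $O_i$ be the open Jordan domain obtained by filling the hole of $A_i$. Gluing $O_1$ to $O_2$ along $B:A_1\to A_2$ gives a Riemann surface homeomorphic to the sphere. We uniformize it so that $\infty$ lies in the common annulus. This yields disjoint closed disks $E^-,E^+\subset\C$ and conformal isomorphisms
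\begin{equation}\label{eq:glue}
u_1:O_1\to\wcom\setminus E^-,\qquad u_2:O_2\to\wcom\setminus E^+,\qquad u_2\circ B=u_1\ \text{ on }A_1,
\end{equation}
where $u_1(A_1)=\wcom\setminus(E^-\cup E^+)$.

\begin{lemma}\label{lem:inversion}
Let $K\subset\C$ be compact and let $\Omega$ be a component of $\wcom\setminus K$. Assume that a M\"obius map $\nu$ sends $E^-$ into the unbounded component of $\wcom\setminus K$ and $E^+$ into $\Omega$. Then every M\"obius map $M$ with pole in $\Omega$ is realizable on $K$.
\end{lemma}

\begin{proof}
Two such maps $M$ differ by post-composition with a M\"obius map to which \eqref{eq:filled} applies. So we may assume that the pole lies in $\nu(E^+)$. By \eqref{eq:glue},
\[
M=(M\circ\nu\circ u_2)\circ B\circ(u_1^{-1}\circ\nu^{-1})\quad\text{near }K.
\]
The factor on the right is holomorphic on $\wcom\setminus\nu(E^-)\supset\widehat K$. The factor on the left is holomorphic on the Jordan domain $O_2$. Both are realizable by \eqref{eq:filled}.
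\end{proof}

We need a version of this hypothesis that is symmetric in the two components and is preserved by conformal maps. Fix $c\in\C$ such that the four disks $E^\pm$ and $E^\pm+c$ are disjoint. Fix disjoint closed disks $H^-,H^+\subset\C$ such that the interior of $H^\pm$ contains $E^\pm\cup(E^\mp+c)$.

\begin{lemma}\label{lem:gate}
There is $\delta>0$, with $\delta H^\pm\subset\dis$, such that for every univalent map $\xi:\dis\to\wcom$ there are M\"obius maps $\nu,\nu'$ with
\[
\nu(E^\pm)\subset\xi(\delta H^\pm),\qquad\nu'(E^\pm)\subset\xi(\delta H^\mp).
\]
\end{lemma}

\begin{proof}
Choose $\nu$ so that $\xi_\delta(z)=\nu^{-1}(\xi(\delta z))=z+O(z^3)$. By the area theorem, $1/\xi_\delta(z)=1/z+\sum_{n\geq1}c_nz^n$ with $|c_n|\le\delta^{n+1}$. So $\xi_\delta$ tends to the identity on compact sets as $\delta\to0$, uniformly in $\xi$. For small $\delta$ we get $\xi_\delta(H^\pm)\supset E^\pm\cup(E^\mp+c)$. Take $\nu'(z)=\nu(z+c)$.
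\end{proof}

\begin{definition}\label{def:linked}
Let $K\subset U\subset\wcom$, with $K$ compact and $U$ open. A \emph{gate} between two components of $\wcom\setminus K$ is a univalent map $\xi:\dis\to U$ that sends $\delta H^-$ into one of them and $\delta H^+$ into the other. The pair $(K,U)$ is \emph{linked} if any two components of $\wcom\setminus K$ that meet $\wcom\setminus U$ are joined by a finite sequence of components, with a gate between consecutive ones.
\end{definition}

The next proof changes the complex structure in one complementary component at a time, as in Koebe's iterative construction of circle domains. The gates allow us to bring each component in turn to infinity.

\begin{proposition}\label{prop:conformal}
Let $(K,U)$ be a linked pair with $U\subset\C$. Let $h$ be a quasiconformal homeomorphism of $\wcom$ that is conformal on $U$ and satisfies $h(U)\subset\C$. Then $h$ is realizable on $K$.
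\end{proposition}

\begin{proof}
Only finitely many components of $\wcom\setminus K$ meet the compact set $\wcom\setminus U$. Those containing $\infty$ and $h^{-1}(\infty)$ are among them. So there is a sequence of components $\Omega_1,\dots,\Omega_s$, possibly with repetitions, that covers $\wcom\setminus U$, has a gate between consecutive terms, and satisfies $\infty\in\Omega_1$ and $h^{-1}(\infty)\in\Omega_s$.

Let $h_j$ be a quasiconformal homeomorphism of $\wcom$ with $h_j^{-1}(\infty)\in\Omega_j$, whose Beltrami coefficient is $\mu_h$ on $\Omega_1\cup\dots\cup\Omega_j$ and $0$ elsewhere. We can take $h_s=h$. Every $h_j$ is conformal on $U$. We show by induction that $h_j$ is realizable on $K$.

The map $h_1$ is holomorphic near $\widehat K=\wcom\setminus\Omega_1$, so \eqref{eq:filled} applies. Suppose that $h_j$ is realizable on $K$, and let $\xi$ be a gate between $\Omega_j$ and $\Omega_{j+1}$. The map $h_j\circ\xi$ is univalent, and $h_j(\Omega_j)$ is the unbounded complementary component of $h_j(K)$. By Lemmas~\ref{lem:gate} and~\ref{lem:inversion}, a M\"obius map $M$ with pole in $h_j(\Omega_{j+1})$ is realizable on $h_j(K)$. The unbounded complementary component of $K'=M(h_j(K))$ is $M(h_j(\Omega_{j+1}))$. The Beltrami coefficients of $h_j$ and $h_{j+1}$ agree outside the compact subset $\Omega_{j+1}\setminus U$ of $\Omega_{j+1}$, and the pole of $h_{j+1}$ lies in $\Omega_{j+1}$. Hence $h_{j+1}\circ(M\circ h_j)^{-1}$ is holomorphic near $\widehat{K'}$. By \eqref{eq:filled} and composition, $h_{j+1}$ is realizable on $K$.
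\end{proof}

\section{Surgery construction from $g^k$ to $T_p^N$}\label{sec:surgery}

In this section $T$ has blocks of every degree and $g$ is a hyperbolic rational map. We deform an iterate of $g$ so that, near its Julia set, it factors as a conformal map on a linked pair followed by a block.

We first choose neighbourhoods of $\J(g)$. Take small closed disks around the attracting periodic points, each mapped into the interior of the next one, whose boundaries avoid the critical orbits. Only finitely many postcritical points lie outside them. Surround these points by small closed disks, in increasing order of the time they take to enter the first ones. We obtain disjoint closed disks $C_1,\dots,C_r$ in the Fatou set, whose interiors contain $g(C_1\cup\dots\cup C_r)$ and the critical values of all the iterates of $g$. Put
\[
U_0=\wcom\setminus(C_1\cup\dots\cup C_r),\qquad U_n=g^{-n}(U_0).
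\]
Then $\overline{U_{n+1}}\subset U_n$, the map $g^n:\overline{U_n}\to\overline{U_0}$ is a covering, and $\bigcap_nU_n=\J(g)$.

The Julia set of a hyperbolic map has area zero \cite[Chapter V]{CG}. So a bounded modification of a Beltrami coefficient on $U_n$ has little effect on its integrating map when $n$ is large. We use this twice. The first use produces an invariant complex structure in which the Fatou components almost touch. It is close in spirit to the thickened graphs in D.~Thurston's characterization of rational maps \cite{Th}.

\begin{proposition}\label{prop:thin}
There are an iterate $G=g^k$ and a Beltrami coefficient $\mu$ on $\wcom$, with $\|\mu\|_\infty<1$, such that:
\begin{enumerate}[i)]
\item $G^*\mu=\mu$ on $U_k$;
\item if $n\geq1$ and $\phi$ is a quasiconformal homeomorphism of $\wcom$ with $\mu_\phi=\mu$ on $U_{nk}$, then the pair $(\phi(\J(g)),\phi(U_{nk}))$ is linked.
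\end{enumerate}
\end{proposition}

\begin{proof}
Choose disjoint smooth arcs $\beta_1,\dots,\beta_{r-1}$, contained in $U_0$ except for their endpoints, such that $\beta_i$ joins $C_i$ to $C_{i+1}$. Divide $\beta_i$ into two short closed end arcs, contained in the Fatou set, and a middle arc. Take disjoint closed disks $X_i\subset U_0$ whose interiors contain the middle arcs. In the interior of $X_i$ take two small closed disks $e_i^-,e_i^+$, contained in the Fatou set, around the endpoints of the middle arc.

Any two configurations of disks that are nested in the same way are diffeomorphic. So there are a diffeomorphism $\chi$ of $\wcom$ and points $z_i\in\C$ such that $z\mapsto\chi^{-1}(z_i+z)$ sends $\overline\dis$ into the interior of $X_i$ and $\delta H^\pm$ into the interior of $e_i^\pm$.

For $k\geq1$ define $\mu_k$ as follows. It is $0$ on $\J(g)$. At a point $z$ of the Fatou set it is $(g^{jk})^*\mu_\chi$, where $j\geq0$ is the least integer with $g^{jk}(z)\notin U_k$. Then $(g^k)^*\mu_k=\mu_k$ on $U_k$, we have $\|\mu_k\|_\infty\le\|\mu_\chi\|_\infty$, and $\mu_k=\mu_\chi$ outside $U_k$. Thus $\mu_k\to\mu_\chi$ almost everywhere, and suitably normalized integrating maps $\chi_k$ converge uniformly to $\chi$. Fix $k$ so large that the maps $\xi_i(z)=\chi_k^{-1}(z_i+z)$ satisfy
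\[
\xi_i(\dis)\subset X_i,\qquad\xi_i(\delta H^\pm)\subset e_i^\pm .
\]
Put $\mu=\mu_k$ and $G=g^k$. Statement i) holds.

Let $n$ and $\phi$ be as in ii), and let $\widetilde\beta$ be a lift of $\beta_i$ under $G^n$. Let $\lambda:X_i\to U_{nk}$ be the inverse branch of $G^n$ that sends the middle arc into $\widetilde\beta$. By i) we have $(G^n)^*\mu=\mu$ on $U_{nk}$, so $\phi\circ\lambda\circ\xi_i:\dis\to\phi(U_{nk})$ is conformal. The disks $\lambda(e_i^\pm)$ lie in the Fatou components that contain the two endpoints of $\widetilde\beta$. So there is a gate between the images of these components under $\phi$.

It remains to see that there are enough of these gates. The complement of $Y=\bigcup_iC_i\cup\bigcup_i\beta_i$ is a simply connected domain without critical values of $G^n$. Hence all complementary components of $G^{-n}(Y)$ are simply connected, and $G^{-n}(Y)$ is connected. This set is the union of $\wcom\setminus U_{nk}$ and the finitely many disjoint arcs $\widetilde\beta$. The set $\wcom\setminus U_{nk}$ has finitely many components, each contained in a Fatou component. Any two of them are therefore joined by a sequence of such components and arcs $\widetilde\beta$. This proves ii).
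\end{proof}

The block that models $G$ depends on $k$, so it can only be chosen now. We adapt $\mu$ to it by a second modification, which leaves the gates at deep levels untouched.

\begin{proposition}\label{prop:factor}
There is a quasiconformal homeomorphism $\phi$ of $\wcom$, with $\phi(\overline{U_0})\subset\C$, such that $F=\phi\circ G\circ\phi^{-1}$ is holomorphic near $K=\phi(\J(g))$ and realizable on $K$.
\end{proposition}

\begin{proof}
Let $B$ be a block of degree $\deg G$, with generic covering $B:W\to V$. Lemma~\ref{lem:model}, applied with $X=\overline{U_0}$, gives quasiconformal maps $\phi_0,\psi_0$ with
\[
\phi_0(\overline{U_0})\subset V,\qquad\psi_0(\overline{U_k})\subset W,\qquad B\circ\psi_0=\phi_0\circ G\ \text{ on }\overline{U_k}.
\]
For $n\geq2$, let $\phi_n$ have Beltrami coefficient $\mu$ on $U_{nk}$ and $\mu_{\phi_0}$ elsewhere, and agree with $\phi_0$ at three fixed points. Then $\kappa_n=\phi_n\circ\phi_0^{-1}$ tends uniformly to the identity and is conformal outside $\phi_0(\overline{U_2})$. Cut off $\kappa_n$ with a fixed function that equals $1$ on $\phi_0(U_1)$ and has compact support in $\phi_0(U_0)$ (Remark~\ref{rem:cutoff}), and precompose with $\phi_0$. For large $n$ we obtain a quasiconformal homeomorphism $\phi$, uniformly close to $\phi_0$, that equals $\phi_0$ outside a compact subset of $U_0$ and satisfies $\mu_\phi=\mu$ on $U_{nk}$.

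The homeomorphism $\tau=\phi_0^{-1}\circ\phi$ of $\overline{U_0}$ is close to the identity. So, for large $n$, it lifts under the covering $G$ to a quasiconformal homeomorphism $\widetilde\tau$ of $\overline{U_k}$ that is close to the identity. The lift is the identity near $\partial U_k$, and we extend it by the identity to $\wcom$. Fix such an $n$ and put $\psi=\psi_0\circ\widetilde\tau$. Then $\psi(U_k)\subset W$ and
\begin{equation}\label{eq:factor}
B\circ\psi=\phi_0\circ G\circ\widetilde\tau=\phi\circ G\quad\text{on }U_k .
\end{equation}

By \eqref{eq:factor} and Proposition~\ref{prop:thin} i), on $U_{(n+1)k}$ we have $\mu_\psi=G^*\mu_\phi=G^*\mu=\mu=\mu_\phi$. Hence $h=\psi\circ\phi^{-1}$ is conformal on $U=\phi(U_{(n+1)k})$. Both $U\subset V$ and $h(U)\subset W$ lie in $\C$, and $(K,U)$ is linked by Proposition~\ref{prop:thin} ii). By Proposition~\ref{prop:conformal}, $h$ is realizable on $K$. By \eqref{eq:factor}, $F=B\circ h$ on $U$, so $F$ is realizable on $K$ as well.
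\end{proof}

The last ingredient is the structural stability of expanding maps. We include the usual pull-back argument, since we need the conjugacy on a neighbourhood.

\begin{lemma}\label{lem:stability}
Let $O'\Subset O$ be bounded open sets in $\C$ and let $F:O\to\C$ be holomorphic without critical points. Assume that $F:O'\to O$ is a finite covering, and that the set $K$ of points whose orbit stays in $O'$ is nowhere dense. If $\widetilde F$ is holomorphic and close enough to $F$ on $O$, then $\widetilde F\circ\eta=\eta\circ F$ on $O'$ for some quasiconformal homeomorphism $\eta$ of $\wcom$.
\end{lemma}

\begin{proof}
On a fixed neighbourhood of $\overline{O'}$, the equation $\widetilde F\circ\kappa=F$ has a univalent solution $\kappa$ close to the identity. Cutting off the maps $z+s(\kappa(z)-z)$, $s\in[0,1]$, gives an isotopy $\kappa_s$ from the identity, with compact support in $O$, such that $\kappa_1=\kappa$ on $O'$.

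An isotopy $\eta_s$ from the identity with compact support in $O$ lifts under $F$ to an isotopy $\eta_s^\sharp$ from the identity with compact support in $O'$. Define $\eta_{0,s}=\id$ and $\eta_{j+1,s}=\kappa_s\circ\eta_{j,s}^\sharp$, and write $\eta_j=\eta_{j,1}$. Then $\widetilde F\circ\eta_{j+1}=\eta_j\circ F$ on $O'$. Since $\kappa_1$ is conformal on $O'$, the dilatation of every $\eta_j$ is bounded by that of $\kappa_1$. By induction and uniqueness of path lifting, $\eta_{j+1,s}=\eta_{j,s}$ outside $(F|_{O'})^{-j}(O)$. So the normal family $(\eta_j)$ is eventually constant at each point of the dense set $\wcom\setminus K$. It converges to the required map $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\phi$, $F$ and $K$ be given by Proposition~\ref{prop:factor}. For large $j$, the map $F$ is a uniform limit of chains on the closure of $O=\phi(U_{jk})$. Lemma~\ref{lem:stability} applies with $O'=\phi(U_{(j+1)k})$. Choose a chain close enough to $F$ on $\overline O$, and let $N$ be its length. By Proposition~\ref{prop:runge}, in every large degree there is a polynomial $p$ with simple roots such that $\widetilde F=T_p^N$ is as close to $F$ as the lemma requires. By part i) of that proposition, this remains true for all nearby polynomials of the same degree. The map $\varphi=\eta\circ\phi$ satisfies $T_p^N\circ\varphi=\varphi\circ g^k$ on $U_{(j+1)k}$.

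A topological conjugacy on a neighbourhood sends repelling periodic points to repelling periodic points. These are dense in $\J(g)$, so $\varphi(\J(g))\subset\J(T_p)$.
\end{proof}

\section{Herman rings}\label{sec:herman}

To prove Theorem B we write a rotation as a composition that passes twice through a block. The rotation survives the approximation because of the following theorem. It is due to Risler \cite{Ri}, and we use it in the form proved by Goncharuk and Yampolsky \cite[Theorem 1.5]{GY}.

\begin{theorem}[\cite{Ri,GY}]\label{thm:risler}
Let $\theta$ be a Brjuno number and let $r>1$. Consider the Banach space of functions holomorphic on $\{1/r<|z|<r\}$ and continuous on its closure. It contains a local analytic submanifold of codimension $1$ through the rotation $z\mapsto e^{2\pi i\theta}z$, each of whose elements is conformally conjugate to this rotation on an essential invariant subannulus.
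\end{theorem}

\begin{proof}[Proof of Theorem B]
We keep the notation of \S\ref{sec:conformal}. Let $\gamma$ be an analytic Jordan curve whose two sides $\Omega^-,\Omega^+\subset\wcom$ contain $H^-,H^+$ respectively. Both $\gamma$ and $\gamma-c$ separate $E^-$ from $E^+$. Define
\[
\gamma_1=u_1^{-1}(\gamma),\qquad\gamma_2=u_2^{-1}(\gamma),\qquad\gamma_3=u_1^{-1}(\gamma-c),\qquad\gamma_4=u_2^{-1}(\gamma-c).
\]
The maps $B:\gamma_1\to\gamma_2$ and $B:\gamma_3\to\gamma_4$ are orientation reversing homeomorphisms. Put
\[
h_1(z)=u_1^{-1}(u_2(z)-c),\qquad h_2(z)=u_1^{-1}(u_2(z)+c).
\]
The set $\overline{\Omega^-}$ avoids $E^+$ and $E^-+c$. So $\Int(\gamma_2)=u_2^{-1}(\Omega^-)$, and $h_1$ is univalent near its closure and maps it onto $\Int(\gamma_3)$. Likewise $\overline{\Omega^+}$ avoids $E^-$ and $E^++c$. So $h_2$ is univalent near the closure of $\Int(\gamma_4)=u_2^{-1}(\Omega^+-c)$ and maps it onto $\Int(\gamma_1)$. By \eqref{eq:glue},
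\[
h_2\circ B\circ h_1\circ B=\id\quad\text{near }\gamma_1 .
\]

Let $\zeta:\Int(\gamma_1)\to\dis$ be a Riemann map. It extends across $\gamma_1$. Fix $r>1$ close to $1$, and put $K=\{1/r\le|\zeta|\le r\}$. For small $t\in\C$ let $\rho_t=\zeta^{-1}(e^{2\pi i(\theta+t)}\zeta)$. Let $\ell=0$ be a local equation of the submanifold of Theorem~\ref{thm:risler}, for maps written in the coordinate $\zeta$. The holomorphic function $t\mapsto\ell(\rho_t)$ vanishes at $0$. It does not vanish when $t$ is not real, since $\rho_t$ then has no invariant curve. So it has non-zero winding number on some small circle $|t|=t_0$.

Approximate $h_1$ and $\rho_t\circ h_2$, $|t|\le t_0$, by polynomials $P_1$ and $P_{2,t}$, the latter of bounded degree and continuous in $t$. Inserting $N-4$ copies of the identity, we get chains
\[
P_{2,t}\circ\id\circ\dots\circ\id\circ B\circ P_1\circ B
\]
of length $N$ that are uniformly close to $\rho_t$ on $K$. In every large degree, Proposition~\ref{prop:runge} gives a continuous family $p_t$ of polynomials with simple roots such that $T_{p_t}^N$ is close to $\rho_t$ on $K$. The continuous function $t\mapsto\ell(T^N_{p_t})$ then has non-zero winding number on $|t|=t_0$, so it vanishes for some $t$. Let $p$ be the corresponding polynomial. The map $T_p^N$ is conjugate to the rotation of angle $\theta$ on an essential subannulus of $K$.

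Let $\Gamma_1$ be an invariant curve in this subannulus and put $\Gamma_j=T_p^{j-1}(\Gamma_1)$. These are Jordan curves, contained in the pairwise disjoint disks $\Delta_j$. Winding numbers are preserved by the approximation, so $T_p:\Gamma_1\to\Gamma_2$ and $T_p:\Gamma_3\to\Gamma_4$ reverse orientation. By the argument principle,
\begin{equation}\label{eq:cover}
T_p(\Int(\Gamma_1))\supset\Ext(\Gamma_2)\supset\Int(\Gamma_3),\qquad T_p(\Int(\Gamma_3))\supset\Ext(\Gamma_4)\supset\Int(\Gamma_1).
\end{equation}
In particular $\deg T_p\geq2$. If $\Int(\Gamma_1)$ or $\Int(\Gamma_3)$ were contained in the Fatou set, then so would be $\Ext(\Gamma_2)\cup\Ext(\Gamma_4)=\wcom$, which is impossible. Thus both sides of $\Gamma_1$ meet $\J(T_p)$. The rotation domain containing $\Gamma_1$ is therefore a Herman ring.

Finally, suppose that two of the curves $\Gamma_1,\dots,\Gamma_N$ lie in the same ring. The annulus between them then lies in that ring, and it contains the disk $\Delta_j$ of a third curve. So $\Gamma_j$ is a $T_p^N$-invariant curve that is contractible in the ring, which is impossible. The period is exactly $N$.
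\end{proof}

\section{Further results}\label{sec:further}

Herman rings are destroyed by small perturbations. The failure of connectivity, however, can be made stable.

\begin{proposition}
Let $T$ be a method with a block of degree $2$. In every sufficiently large degree, $\J(T_p)$ is disconnected for a non-empty open set of polynomials $p$.
\end{proposition}

\begin{proof}
In the proof of Theorem B take $N=4$, and replace $P_{2,t}$ by a constant belonging to $\gamma_1$. For an open set of polynomials $p$, the map $T_p^4$ sends $K$ into its interior, so $\Gamma_1=\gamma_1$ lies in the Fatou set. By the Cauchy estimates, its first three images $\Gamma_2,\Gamma_3,\Gamma_4$ are Jordan curves close to translates of $\gamma_2,\gamma_3,\gamma_4$. So \eqref{eq:cover} still holds, and $\Gamma_1$ separates $\J(T_p)$.
\end{proof}

The iterate $g^k$ in Theorem A was needed only to create gates. For most Chebyshev-Halley methods it can be avoided.

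\begin{proposition}
If $T=CH_\alpha$ with $\alpha\notin\{0,1/2\}$, then Theorem A holds with $k=1$.
\end{proposition}

\begin{proof}
For $P(z)=\lambda z^2/2$ we have $\lambda(P+1/P')=1/z+\lambda^2z^2/2$. The maps $\Lambda_\eps^{-1}$ of \S\ref{sec:existence} tend to $\infty$ uniformly on bounded sets. So for small $\eps$, any given compact subset of $\C^*$ lies in the domain of a block defined by $v_\eps$. By Lemma~\ref{lem:limit}, letting $\eps\to0$ and then $\lambda\to0$, the map $1/z$ is realizable on every compact subset of $\C^*$.

Hence every M\"obius map is realizable on the compact sets that avoid its pole. The proof of Proposition~\ref{prop:conformal} then works for every pair $(K,U)$, linked or not. In Proposition~\ref{prop:factor} we can thus take $G=g$ and $\mu=0$.
\end{proof}

We do not know whether one can take $k=1$ for the other methods of Theorem~C, or whether Theorem A extends to all rational maps with an attracting cycle. The construction also leaves open the existence of Herman rings of period $1$, $2$ or $3$.

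\end{document}
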